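\documentclass[11pt]{report}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\st}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\eps}{\varepsilon}

\title{ON THE SIZE OF SYMMETRIC HOMOLOGY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In characteristic $0$, the symmetric homology $HS_*(A)$ of an augmented algebra is assembled from the homology of the complexes $Sym_*^{(p)}$ of Ault and Fiedorowicz, which are suspended cycle-free chessboard complexes. The size of this homology is determined asymptotically. Put $n=p+1$, and let $\beta_j(n)$ be the Betti number in degree $n-j$. For fixed $j$, the homology is described by an exterior algebra on cyclic permutations, up to factors of exponential size, and $\beta_j(n)$ is asymptotic to the number of permutations of $n$ letters with $j$ cycles. For all $j\le(2/\pi-\eps)\sqrt n$, it agrees within a power of $j+1$ with the number of permutations having at most $j$ cycles. The constant $2/\pi$ is sharp. The algebra $\bigoplus_pH_*(Sym_*^{(p)})$ needs generators for infinitely many $j$, but only exponentially many for each $j\ge2$. Finally, if the augmentation ideal $I$ of $A$ has dimension $d\ge2$, then
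\[
 \log_d\dim HS_i(A)\le i+\tfrac2\pi\sqrt i+o(\sqrt i),
\]
with equality when $I^2=0$. For these square-zero algebras, cyclic homology generates a vanishing fraction of symmetric homology.
\end{abstract}

\noindent
\begin{tabular}{ll}
$k$ &= A field of characteristic $0$.\\
$\Sigma_n$ &= The symmetric group on $n$ letters.\\
$S^\lambda$, $\chi^\lambda$ &= The irreducible representation labelled by $\lambda$, and its character.\\
$\ell(\rho)$, $z_\rho$ &= The number of parts of a cycle type $\rho$, and its centralizer order.\\
$D(\lambda)$ &= The side of the Durfee square of $\lambda$.\\
$(u\,|\,v)$ &= The partition with Frobenius coordinates $u$ and $v$.\\
$\st nj$ &= The number of permutations of $n$ letters with $j$ cycles.\\
$q_j(n)$ &= The proportion of permutations of $n$ letters with at most $j$ cycles.\\
$c$, $C$ &= Positive constants, which may change from line to line.
\end{tabular}

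\chapter{PRELIMINARIES AND DEFINITIONS}

\section{The Complex $Sym_*^{(p)}$}

The following complex is constructed in \cite[\S4.2]{A}.

\begin{definition}
$Sym_*^{(p)}$ is spanned over $k$ by formal tensors $Z_1\otimes\dots\otimes Z_j$ of non-empty noncommutative monomials, in which each of $z_0,\dots,z_p$ appears once. A monomial of length $l$ has degree $l-1$, and the factors commute in the graded sense. The differential is the derivation that cuts a monomial in two in all possible ways, with alternating signs.
\end{definition}

We write $n=p+1$. A tensor with $j$ factors has degree $n-j$, and we call $j$ its \emph{codegree}. Put
\[
 \beta_j(n):=\dim H_{n-j}\big(Sym_*^{(n-1)}\big).
\]
The group $\Sigma_n$ permutes the letters. Juxtaposition gives a twisted commutative product $\boxtimes$ on
$\mathcal H:=\bigoplus_pH_*(Sym_*^{(p)})$, and codegrees add under it. The homology in codegree $1$ is spanned by the translates of $b_p$, the signed sum of the rotations of $z_0z_1\cdots z_p$. Thus $\beta_1(n)=(n-1)!$ \cite[\S4.5]{A}.

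\begin{theorem}[Ault {\cite[Ch.~4]{A}}; Vre\'cica and \v Zivaljevi\'c \cite{VZ}]\label{thm.known}
The group $H_i(Sym_*^{(p)})$ vanishes for $i\le\lfloor\frac23(p-1)\rfloor$. If $A$ is an augmented $k$-algebra with finite-dimensional augmentation ideal $I$, then a spectral sequence with
\[
 E^1_{p,q}=\big(H_{p+q}(Sym_*^{(p)})\otimes I^{\otimes(p+1)}\big)_{\Sigma_{p+1}}
\]
converges strongly to the reduced symmetric homology of $A$. It collapses at $E^1$ when $I^2=0$.
\end{theorem}

For this reason Ault and Fiedorowicz \cite{AF} regard the determination of $H_*(Sym_*^{(p)})$ as a fundamental problem of the theory. They also ask for generators and relations of $\mathcal H$. They computed the Betti numbers for $p\le7$, and found generators other than the $b_p$ in codegree $2$ for $4\le p\le7$.

\section{Statement of Results}

\begin{theorem}\label{thm.fixed}
There are integers $\phi_i(m)$ and constants $C_i$, for $i\ge2$, with $|\phi_i(m)|\le C_i^{\,m}$, such that for all $j,n\ge1$,
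\[
 \beta_j(n)=\st nj+\sum_{i=2}^j\sum_{m=0}^n\binom nm\phi_i(m)\st{n-m}{j-i}.
\]
In particular $\beta_2(n)=\st n2+O(C^n)$, and for each fixed $j$,
\[
 \beta_j(n)\sim\st nj\sim\frac{(n-1)!\,(\log n)^{j-1}}{(j-1)!}.
\]
\end{theorem}

This is the numerical form of an equivariant decomposition, Thm.~\ref{thm.split}. The next result allows $j$ to grow with $n$.

\begin{theorem}\label{thm.all}
Let $\eps>0$. There are $c,C>0$ such that the following hold for all large $n$.

(a) If $1\le j\le(\frac2\pi-\eps)\sqrt n$, then
\[
 (j+1)^{-C}\le\frac{\beta_j(n)}{n!\,q_j(n)}\le(j+1)^C .
\]

(b) If $j\ge(\frac2\pi+\eps)\sqrt n$, then $\beta_j(n)\le n!\,e^{-c\sqrt n\log n}$.

(c) $\sum_j\beta_j(n)\le(n+1)!$.
\end{theorem}

So the Betti numbers stay within a power of $n$ of $n!$ until the codegree nears $\frac2\pi\sqrt n$, and then fall away. By comparison, the complex itself has total dimension $n!\,e^{(2+o(1))\sqrt n}$.

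Let $Q_j(n)$ be the quotient of $H_{n-j}(Sym_*^{(n-1)})$ by the span of all translates of $\boxtimes$-products.

\begin{theorem}\label{thm.gen}
(a) For each $j\ge2$ there is a constant $C$ with $\dim Q_j(n)\le C^n$ for all $n$. This bound holds already for the quotient by the products that involve some $b_p$.

(b) $Q_j\ne0$ for infinitely many $j$.
\end{theorem}

The last result is the optimal quantitative form of Ault's theorem that a finite-dimensional augmented algebra has finite-dimensional symmetric homology groups.

\begin{theorem}\label{thm.growth}
Let $A$ be an augmented $k$-algebra whose augmentation ideal $I$ has dimension $d$, with $2\le d<\infty$. Then, as $i\to\infty$,
\[
 \dim HS_i(A)\le d^{\,i+(2/\pi+o(1))\sqrt i},
\]
with equality if $I^2=0$.
\end{theorem}

\begin{rmk}
Berest and Ramadoss identified symmetric homology in characteristic $0$ with derived abelianization, and computed it for polynomial and enveloping algebras \cite{BR1}. Versions over arbitrary rings and for ring spectra appear in \cite{BR2,ACGMP}. We know of no earlier asymptotics for $\beta_j(n)$ with $j\ge2$, or for $HS_*$ of the algebras in Thm.~\ref{thm.growth}.

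The comparison of the cycle-free complex with the full chessboard complex goes back to \cite{VZ}. We turn it into a two-sided estimate, and then apply the Friedman--Hanlon computation of chessboard homology \cite{FH}. The constant $2/\pi$ comes from the limit shape of Logan--Shepp and Vershik--Kerov \cite{LS,VK}.
\end{rmk}

\begin{rmk}
We do not obtain a closed formula for $\beta_j(n)$. The numbers $\phi_i(m)$ are bounded but not evaluated, the true power of $j$ in Thm.~\ref{thm.all}(a) is not found, and torsion is not addressed.
\end{rmk}

\section{Species and Their Sizes}

A \emph{species} $X$ is a functor from finite sets and bijections to finite-dimensional vector spaces. Its value on an $n$-element set is a $\Sigma_n$-module $X(n)$, the part of \emph{weight} $n$. With the product
\[
 (X\otimes Y)(T)=\bigoplus_{T=T'\sqcup T''}X(T')\otimes Y(T''),
\]
species form a semisimple symmetric monoidal category. Write $X\preceq Y$ if $X$ is isomorphic to a summand of $Y$. For a $\mathbb Z/2$-graded space $V$, put
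$X[V]=\bigoplus_n(X(n)\otimes V^{\otimes n})_{\Sigma_n}$.

\begin{definition}
Fix $d\in\{2,3,\dots,\infty\}$. The \emph{size} of $X$ in weight $n$ is
\[
 |X|_n:=\sum_{\rho\vdash n}\frac{\chi_{X(n)}(\rho)}{z_\rho}\Big(-\frac1d\Big)^{n-\ell(\rho)},
 \qquad\text{where }\frac1\infty=0\text{ and }0^0=1.
\]
\end{definition}

For $d=\infty$ this is $\dim X(n)/n!$. For finite $d$ we have
\[
 d^n|X|_n=\dim\big(X(n)\otimes\sgn\otimes(k^d)^{\otimes n}\big)_{\Sigma_n},
\]
which is the dimension in weight $n$ of $X[k^{0|d}]$. In both cases size is monotone under $\preceq$. The series $\sum_n|X|_nx^n$ is multiplicative in $X$, since it arises from the Frobenius characteristic by the substitution $\mathrm p_s\mapsto(-1/d)^{s-1}x^s$ in the power sums. Constants may depend on $d$ from now on.

Let $\cC(T)$ be spanned by the permutations of $T$ that have exactly one cycle. The symmetric algebra $\cR:=\mathrm{Sym}\,\cC$ is spanned by all permutations. Put $\gamma_a(n):=|\Lambda^a\cC|_n$, which is $0$ for $a<0$.

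\begin{lemma}\label{lem.cycles}
(a) $|\cR|_n\le\sum_{\rho\vdash n}d^{\,\ell(\rho)-n}\le C$. For $d=\infty$ the sum equals $1$.

(b) $\big||\cC|_n-1/n\big|\le d^{-n/2}$.

(c) $\gamma_a(n)\le C(n+1)^2(2/3)^a$.

(d) Let $d=\infty$ and $h_n=1+\frac12+\dots+\frac1n$. For $a,j,n\ge1$ and $0\le m\le n$,
\[
 \gamma_a(n)=\frac1{n!}\st na\le\frac{h_n^{a-1}}{n\,(a-1)!},
 \qquad q_j(n-m)\le(m+1)\,q_j(n).
\]
\end{lemma}

\begin{proof}
(a) The character of $\cR(n)$ is $\rho\mapsto z_\rho$. Removing the first column embeds the $\rho$ with $n-\ell(\rho)=s$ in the partitions of $s$, of which there are $e^{O(\sqrt s)}$.

(b) The module $\cC(n)$ is induced from the trivial representation of $\mathbb Z/n$. A non-trivial rotation has at most $n/2$ cycles.

(c) For finite $d$, the series $\sum\gamma_a(n)t^ax^n$ is coefficientwise at most
\[
 \prod_{l\ge1}\big(1-t(x/d)^l\big)^{-d^l|\cC|_l}.
\]
For $d=\infty$ it is $(1-x)^{-t}$. Take $t=3/2$ and $x=1-1/(n+2)$. By (b), the logarithm of either expression is $\frac32\log(n+2)+O(1)$.

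(d) The number $\st na/(n-1)!$ is the $(a-1)$st elementary symmetric function of $1,\frac12,\dots,\frac1{n-1}$, which gives the first bound. Inserting a new letter into an existing cycle shows that $q_j(i)\ge(1-1/i)q_j(i-1)$. For $m<n$ this gives $q_j(n-m)\le\frac n{n-m}q_j(n)\le(m+1)q_j(n)$. For $m=n$, use $q_j(n)\ge1/n$.
\end{proof}

\chapter{A KOSZUL COMPLEX}

\section{Rook Placements}

A \emph{placement} on a finite set $T$ is a subset $F\subset T\times T$ with at most one element in each row and each column. Read $(s,t)\in F$ as an arrow $s\to t$. Then $F$ divides $T$ into directed paths and cycles, where isolated points count as paths and loops count as cycles. The empty rows are the last vertices of the paths.

\begin{definition}
$\cM_j(T)$ is spanned by symbols $[F;t_1,\dots,t_j]$, where $F$ is a placement with empty rows $t_1,\dots,t_j$. The symbol is alternating in the $t_a$. The differential is
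\[
 \partial[F;t_1,\dots,t_j]=\sum_{a=1}^j\sum_s(-1)^{a-1}
 \big[F\cup\{(t_a,s)\};t_1,\dots,\widehat{t_a},\dots,t_j\big],
\]
where $s$ runs over the empty columns. Let $\cL$ be the quotient of $\cM$ by the placements that contain a cycle.
\end{definition}

The group $\Sigma_n\times\Sigma_n$ acts on the complex $\cM(n)$ by permuting rows and columns. The species structure is the diagonal action.

An ordering of the rooks of $F$ is an ordering of its occupied rows. Together with an ordering of the empty rows, it orders $T$. Hence $\cM(n)$ is the augmented cochain complex of the $n\times n$ chessboard complex, regraded and tensored with the sign representation of the row group. In the same way $\cL(n)$ comes from the cycle-free chessboard complex.

The isomorphism of \cite{VZ} and \cite[\S4.6]{A}, which reads a monomial as a path, therefore gives
\begin{equation}\label{eq.dual}
 H_j(\cL)(n)\cong H_{n-j}\big(Sym_*^{(n-1)}\big)^*\otimes\sgn .
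\end{equation}
Under this duality $\boxtimes$ corresponds, up to sign, to the coproduct that divides the paths of a placement into two sets. We set $\beta_0(0)=1$.

Put $\cN_r:=H_r(\cM)$. After the sign twist above, the theorem of Friedman and Hanlon takes the following form (see also \cite[Thm.~6.1]{SW}).

\begin{theorem}[\cite{FH}]\label{thm.FH}
As a representation of the row and column groups,
\[
 \cN_r(m)\cong\bigoplus S^{(u_1+1,\dots,u_r+1\,|\,v_1,\dots,v_r)}\otimes
 S^{(u_1,\dots,u_r\,|\,v_1+1,\dots,v_r+1)} .
\]
The sum is over $u_1>\dots>u_r\ge0$ and $v_1>\dots>v_r\ge0$ with $\sum_a(u_a+v_a+2)=m$.
\end{theorem}

In each summand both partitions have Durfee size $r$, and either one determines the other. In particular $\cN_r(m)=0$ for $m<r^2$.

\section{Removing the Cycles}

We have $\cM_0=\cR$. No rook can be added in a row or column of a cycle, so disjoint union makes $\cM$ a differential graded $\cR$-module. As a graded module it is free, $\cM=\cL\otimes\cR$, and $\cM\otimes_\cR k=\cL$. The differential of $\cM$ is the sum of the differential of $\cL$ and the map
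\[
 \tau:\cL_j\to\cL_{j-1}\otimes\cC
\]
that closes one path into a cycle.

Let $X$ be a differential graded $\cR$-module in non-negative degrees, finite-dimensional in each weight. For a subspecies $U\subset\cC$, let $K(X;U)=X\otimes\Lambda U$ be the Koszul complex, with $U$ in degree $1$. The functor $K(X):=K(X;\cC)$ is exact and computes $\mathrm{Tor}^\cR_*(X,k)$.

\begin{lemma}\label{lem.koszul}
(a) $H_jK(\cM)\cong H_j(\cL)$.

(b) $H_jK(X;U)\preceq\bigoplus_rH_r(X)\otimes\Lambda^{j-r}U$.

(c) $H_j(X)\preceq H_jK(X;U)\otimes\mathrm{Sym}\,U$.

(d) If $\cC=U\oplus U'$ and $U'$ annihilates $X$, then $K(X)=K(X;U)\otimes\Lambda U'$ as complexes.
\end{lemma}

\begin{proof}
All filtrations below are finite in each weight. For (a), filter $K(\cM)$ by the number of paths. The associated graded complex is $\cL\otimes K(\cR)$, and $K(\cR)$ resolves $k$. For (b), filter by exterior degree.

For (c), tensor $X$ over $\mathrm{Sym}\,U$ with the Koszul bimodule resolution of $\mathrm{Sym}\,U$. This gives a complex $X\otimes\Lambda U\otimes\mathrm{Sym}\,U$ that is quasi-isomorphic to $X$. When it is filtered by polynomial degree in the last factor, the associated graded complex is $K(X;U)\otimes\mathrm{Sym}\,U$.

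Part (d) is immediate from the definition.
\end{proof}

Write $\nu_r(m):=|\cN_r|_m$. Parts (a) and (b) give the basic upper bound
\begin{equation}\label{eq.upper}
 |H_j(\cL)|_n\le\sum_{r,m}\nu_r(m)\,\gamma_{j-r}(n-m).
\end{equation}
Part (c) will supply the lower bounds.

\chapter{HOMOLOGY IN FIXED CODEGREE}

\section{Small Species}

\begin{definition}
A species $X$ is \emph{small} if there is a finite-dimensional $\mathbb Z/2$-graded space $W$ such that $X(n)$ is a summand of $W^{\otimes n}$ for all $n\ge1$. Here $\Sigma_n$ permutes the factors with Koszul signs.
\end{definition}

Summands, finite sums and tensor products of small species are small. If $X$ is small, then $\dim X(n)\le C^n$ for $n\ge1$. Moreover, $X[V]$ has polynomial growth for finite-dimensional $V$, since its part of weight $n$ embeds in $\mathrm{Sym}^n(W\otimes V)$.

By Berele and Regev \cite{BeRe}, $(k^{N|N})^{\otimes n}$ contains $S^\lambda$ whenever $D(\lambda)\le N$. So a sum of modules $S^\lambda\otimes S^\mu$, over distinct pairs with $D(\lambda),D(\mu)\le N$, embeds in $(k^{N|N}\otimes k^{N|N})^{\otimes n}$. In particular each $\cN_r$ is small, and
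\begin{equation}\label{eq.hook}
 \dim\cN_r(m)\le(2r)^{2m}\qquad(m\ge1).
\end{equation}

\section{Splitting Off the Cycles}

\begin{theorem}\label{thm.split}
For each $N\ge1$ there are a decomposition $\cC=U\oplus U'$ and species $F_0,\dots,F_N$, with $U$ and all $F_i$ small, such that
\[
 H_j(\cL)\cong\bigoplus_{i=0}^jF_i\otimes\Lambda^{j-i}U'\qquad\text{for }j\le N.
\]
\end{theorem}

\begin{proof}
Let $\cM'\subset\cM$ be the sum of the isotypic components, for the row group, of those $\lambda$ with $D(\lambda)>N$. It is a subcomplex, and it is stable under the column group. Put $J=\cM'_0\subset\cR$.

The multiplication $\cM(T')\otimes\cR(T'')\to\cM(T'\sqcup T'')$ is equivariant for the row groups. Every constituent of an induction product of $S^\lambda$ and $S^\mu$ has a diagram containing both $\lambda$ and $\mu$. Therefore
\[
 \cM'\cdot\cR\subset\cM'\qquad\text{and}\qquad\cM\cdot J\subset\cM' .
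\]
So $X:=\cM/\cM'$ is a differential graded $\cR$-module annihilated by $J$.

By Thm.~\ref{thm.FH}, $H_r(\cM')=0$ for $r\le N$. Also $H_r(X)$ is $\cN_r$ for $r\le N$ and zero for $r>N$. Lemma~\ref{lem.koszul}(b) gives $H_jK(\cM')=0$ for $j\le N$. Hence $H_j(\cL)\cong H_jK(X)$ in this range.

Let $U'=\cC\cap J$, and choose a complement $U$ in $\cC$. Then $U$ embeds in $\cR/J$, whose part of weight $n$ is $\bigoplus_{D(\lambda)\le N}S^\lambda\otimes S^\lambda$. So $U$ is small. By Lemma~\ref{lem.koszul}(b), the species $F_i:=H_iK(X;U)$ are small too. Lemma~\ref{lem.koszul}(d) now gives the decomposition.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm.fixed}]
Put $B(t,x)=\sum\beta_j(n)t^jx^n/n!$. Write $F_i(x)$ and $U(x)$ for the exponential generating functions of the dimensions. That of $\cC$ is $-\log(1-x)$, so Thm.~\ref{thm.split} yields
\[
 (1-x)^tB(t,x)\equiv e^{-tU(x)}\sum_{i\le N}t^iF_i(x)\pmod{t^{N+1}} .
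\]
Define $\phi_i(m)$ by $(1-x)^tB(t,x)=\sum\phi_i(m)t^ix^m/m!$. These are integers, and $\phi_i(0)=0$ for $i\ge1$. The congruence with $N=i$ shows that $\phi_i(m)$ grows at most exponentially in $m$.

The coefficient of $t^0$ is $1$. That of $t^1$ is $0$, because $\beta_1(n)=(n-1)!$. Multiplying by $(1-x)^{-t}=\sum\st nj t^jx^n/n!$ gives the stated formula.

For $j=2$ the double sum in that formula is $\phi_2(n)$. For $j\ge3$, Lemma~\ref{lem.cycles}(d) bounds it by
\[
 Cn!\,q_{j-2}(n)\sum_m\frac{(m+1)C^m}{m!}=O\big(n!\,q_{j-2}(n)\big).
\]
The classical asymptotics of $\st nj$ finish the proof.
\end{proof}

The values computed in \cite[\S4.4]{A} compare with the leading term as follows.
\begin{center}
\begin{tabular}{l|rrrrrr}
$n$&3&4&5&6&7&8\\\hline
$\beta_2(n)$&1&7&43&272&1847&13710\\
$\st n2$&3&11&50&274&1764&13068
\end{tabular}
\end{center}

\begin{rmk}
Let $\mathfrak g=\bigoplus_{n\ge1}V^{\otimes n}$ be the free associative algebra on a finite-dimensional space $V$, with the commutator bracket. Its Chevalley--Eilenberg complex is $\cL[V]$, and $\cC[V]=\mathfrak g/[\mathfrak g,\mathfrak g]$. So Thm.~\ref{thm.split} says that in any bounded range of degrees, $H_*(\mathfrak g)$ and $\Lambda^*(\mathfrak g/[\mathfrak g,\mathfrak g])$ differ only by tensor factors of polynomial growth in each degree.

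The closest earlier result is that of Feigin and Shoikhet \cite{FS}. They computed $[\mathfrak g,\mathfrak g]/[\mathfrak g,[\mathfrak g,\mathfrak g]]$, which is the cokernel of the comparison map in degree $2$, and found it to have polynomial growth. The ideal $J$ used above is the familiar ideal of supertrace identities from the theory of polynomial identities.
\end{rmk}

\section{Products with the Classes $b_p$}

\begin{proof}[Proof of Thm.~\ref{thm.gen}(a)]
Closing a path identifies $H_1(\cL)$ with $\cC$. Under \eqref{eq.dual}, multiplication by the translates of the $b_p$ is thus dual to
\[
 \tau_*:H_j(\cL)\to H_{j-1}(\cL)\otimes\cC .
\]
It suffices to prove that $\ker\tau_*$ is small.

Let $\cR_+$ be the augmentation ideal. Since $\cM=\cL\otimes\cR$, the map $\tau_*$ is the connecting homomorphism in $\mathrm{Tor}^\cR_*(\cM,-)$ for
\[
 0\to\cC\to\cR/\cR_+^2\to k\to0 .
\]
Take $N=j$ in the proof of Thm.~\ref{thm.split}. By naturality we may replace $\cM$ with $X$. On the Koszul complex $K(X)$, the connecting map is induced, up to sign, by the comultiplication $\Lambda^a\cC\to\Lambda^{a-1}\cC\otimes\cC$.

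Follow it by the projection $\cC\to U'$. The result is, up to signs, the direct sum of the comultiplications
\[
 F_i\otimes\Lambda^{j-i}U'\to F_i\otimes\Lambda^{j-i-1}U'\otimes U' .
\]
These are injective for $i<j$, since $k$ has characteristic $0$. Hence $\ker\tau_*\subset F_j$.
\end{proof}

\chapter{THE SIZE OF CHESSBOARD HOMOLOGY}

\section{Upper Bounds}

Let $\mathbb P_m(\lambda)=(\dim S^\lambda)^2/m!$ be the Plancherel measure. We need the following consequence of the work of Logan--Shepp and Vershik--Kerov.

\begin{lemma}\label{lem.VK}
For each $\delta>0$ there is $c>0$ such that, for large $m$,
\[
 \mathbb P_m\Big(\big|D(\lambda)-\tfrac2\pi\sqrt m\big|\ge\delta\sqrt m\Big)\le e^{-cm}.
\]
\end{lemma}

\begin{proof}
Rotate the diagram of $\lambda$ by $\pi/4$ and scale it to have area $2$. Let $f$ be the difference between its boundary and the limit curve. That curve equals $4/\pi$ at $0$ and $|t|$ for $|t|\ge2$. The variational formula of \cite{VK}, as stated in \cite[\S2.2]{Bu}, gives on dropping non-negative terms
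\[
 -\log\mathbb P_m(\lambda)\ge\frac m8\iint\Big(\frac{f(s)-f(t)}{s-t}\Big)^2ds\,dt-o(\sqrt m),
\]
uniformly in $\lambda$.

The function $f$ is $2$-Lipschitz, and $f(0)=2D(\lambda)/\sqrt m-4/\pi$. For $t\ge2$, the area constraint gives $0\le f(t)\le2/t$. Suppose $|f(0)|\ge2\delta$. Then $|f|\ge\delta$ on $[0,\delta/2]$, while $|f|\le\delta/2$ on $[T,T+1]$ for $T=\max(2,4/\delta)$. So the integral is at least a positive constant depending on $\delta$. Now sum over the $e^{O(\sqrt m)}$ partitions of $m$.
\end{proof}

\begin{prop}\label{prop.tail}
(a) $\sum_r\nu_r(m)\le C$, with $C=1$ when $d=\infty$.

(b) Let $\delta>0$. If $|r-\frac2\pi\sqrt m|\ge\delta\sqrt m$, then $\nu_r(m)\le Ce^{-cm/\log(m+2)}$, with constants depending on $\delta$.

(c) If $d=\infty$ and $m\ge1$, then $\nu_r(m)\le(4er^2/m)^m$.
\end{prop}

\begin{proof}
Apply $|\chi^\lambda\chi^\mu|\le\frac12\big((\chi^\lambda)^2+(\chi^\mu)^2\big)$ to each summand in Thm.~\ref{thm.FH}. This gives
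\[
 \nu_r(m)\le\sum_{\rho\vdash m}d^{\,\ell(\rho)-m}\sum_{D(\lambda)=r}\frac{\chi^\lambda(\rho)^2}{z_\rho}.
\]
Summed over $r$, the inner sums total $1$ by column orthogonality. So (a) follows from Lemma~\ref{lem.cycles}(a).

For (b), put $s=m-\ell(\rho)$. A permutation of type $\rho$ is a product of $s$ transpositions, so $m!/z_\rho\le m^{2s}$. Since $|\chi^\lambda(\rho)|\le\dim S^\lambda$, the inner sum is at most
\[
 \min\big(1,\;m^{2s}\,\mathbb P_m(D=r)\big).
\]
Let $c$ be the constant of Lemma~\ref{lem.VK}, and let $s_0=cm/(4\log m)$. The terms with $s\le s_0$ contribute $O(e^{-cm/2})$. The others contribute at most $\sum_{s>s_0}e^{O(\sqrt s)}2^{-s}$. This proves (b).

Part (c) follows from \eqref{eq.hook} and $m!\ge(m/e)^m$.
\end{proof}

\section{Lower Bounds}

For $d=\infty$ we need every $\cN_r$ to be large in some weight. The proof uses a Fredholm determinant, similar to the one for Plancherel measure in \cite{BOO}.

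\begin{prop}\label{prop.peak}
Let $d=\infty$. For each $r\ge0$ there is a weight $m_r\le C_0r^2$ with
\[
 \nu_r(m_r)\ge c\,(r+1)^{-1/2}.
\]
Here $c$ and $C_0$ are absolute, and $m_r\sim(\pi r/2)^2$ as $r\to\infty$.
\end{prop}

\begin{proof}
For $\theta>0$ and integers $u,v\ge0$, put
\[
 w_u=\frac{\theta^{u+1}}{u!\,(u+1)!},\qquad G_{uv}=\frac{\sqrt{w_uw_v}}{u+v+2}.
\]
Then $G$ is a self-adjoint trace class operator on $\ell^2$, depending smoothly on $\theta$. Let $\kappa_1\ge\kappa_2\ge\dots\ge0$ be the eigenvalues of $G^2$. They are locally Lipschitz functions of $\theta$.

For a partition $(u\,|\,v)$ of $m$, the Giambelli formula \cite[I.3, Ex.~9]{Mac} gives
\[
 \frac{\dim S^{(u|v)}}{m!}=\det\Big[\frac1{(u_a+v_b+1)\,u_a!\,v_b!}\Big]_{a,b}.
\]
So the dimension of a summand in Thm.~\ref{thm.FH}, multiplied by $\theta^m/m!^2$, is the square of the minor $\det[G_{u_av_b}]$. By the Cauchy--Binet formula,
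\[
 Z_r(\theta):=\sum_m\nu_r(m)\frac{\theta^m}{m!}=\mathrm{tr}\,\Lambda^r(G^2)
 =\sum_{i_1<\dots<i_r}\kappa_{i_1}\cdots\kappa_{i_r}.
\]
Now take Euler characteristics. Since $\dim\cM_j(m)=\binom mj^2(m-j)!$, we obtain
\begin{equation}\label{eq.bessel}
 \prod_i(1-\kappa_i)=\sum_r(-1)^rZ_r(\theta)
 =\sum_{j,s\ge0}\frac{(-1)^j\theta^{j+s}}{j!^2\,s!}=e^\theta J_0(2\sqrt\theta),
\end{equation}
where $J_0$ is the Bessel function.

Let $r(\theta)$ be the number of $\kappa_i$ that exceed $1$. As $|1-\kappa|\le\max(1,\kappa)$ for $\kappa\ge0$, equation \eqref{eq.bessel} gives
\[
 |J_0(2\sqrt\theta)|\le e^{-\theta}\kappa_1\cdots\kappa_{r(\theta)}\le e^{-\theta}Z_{r(\theta)}(\theta).
\]
The zeros of $J_0(2\sqrt\theta)$ cut $(0,\infty)$ into intervals. By \eqref{eq.bessel}, $r(\theta)$ is constant on each interval, and it is $0$ on the first. It changes by at most $1$ from one interval to the next. Indeed, if two eigenvalues were equal to $1$ at $\theta_0$, the product in \eqref{eq.bessel} would be $O((\theta-\theta_0)^2)$, whereas the zeros of $J_0$ are simple.

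By the standard asymptotics of $J_0$, each interval contains a point $\theta$ with $|J_0(2\sqrt\theta)|\ge c(1+\theta)^{-1/4}$. At that point, with $r=r(\theta)$, the bound \eqref{eq.hook} gives
\[
 c(1+\theta)^{-1/4}\le e^{-\theta}Z_r(\theta)\le e^{-\theta+4r\sqrt\theta}.
\]
This forces $\theta\le C(r+1)^2$. Hence $r(\theta)$ is unbounded, and every $r\ge0$ occurs as its value on some interval.

For each $r$ we thus have a $\theta$ with $e^{-\theta}Z_r(\theta)\ge c(r+1)^{-1/2}$. The left side is a Poisson average of the numbers $\nu_r(m)$, so one of them, $\nu_r(m_r)$, satisfies the same bound after decreasing $c$. We have $m_0=0$ and $m_r\ge r^2$. Prop.~\ref{prop.tail}(b) now forces $m_r\sim(\pi r/2)^2$, and hence $m_r\le C_0r^2$ for all $r$.
\end{proof}

For finite $d$ a weaker statement is enough.

\begin{prop}\label{prop.peakd}
Let $d<\infty$. For each large integer $M$ there are $m=M+O(\sqrt M)$ and $r\sim\frac2\pi\sqrt m$ with $\nu_r(m)\ge1/m$.
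\end{prop}

\begin{proof}
Put $\xi_m=\sum_r(-1)^r\nu_r(m)$. This sequence is bounded, by Prop.~\ref{prop.tail}(a). We have $\cM_j=\Lambda^j(\cL_1)\otimes\cR$. The Frobenius characteristics of $\cL_1$ and $\cR$ are $\mathrm p_1/(1-\mathrm p_1)$ and $\prod_s(1-\mathrm p_s)^{-1}$. Therefore
\[
 \sum_m\xi_mx^m=\prod_{s\ge1}\frac1{1-y_s}\exp\Big(-\frac{y_s}{s(1-y_s)}\Big),
 \qquad y_s=\Big(-\frac1d\Big)^{s-1}x^s .
\]
The factor $s=1$ is $\sum_mL_m(1)x^m$, where $L_m$ is the Laguerre polynomial. The product of the other factors is holomorphic and free of zeros for $|x|<\sqrt d$. Hence
\[
 L_m(1)=\sum_{s=0}^mg_s\,\xi_{m-s},
\]
where the $g_s$ decay exponentially.

Fej\'er's formula \cite[Thm.~8.22.1]{Sz} states that
\[
 L_m(1)=\sqrt{e/\pi}\;m^{-1/4}\cos\big(2\sqrt m-\tfrac\pi4\big)+O(m^{-3/4}).
\]
So $|L_{m'}(1)|\ge cM^{-1/4}$ for some $m'=M+O(\sqrt M)$. It follows that $|\xi_m|\ge cM^{-1/4}$ for some $m=m'+O(\log M)$. The sum defining $\xi_m$ has at most $\sqrt m+1$ non-zero terms, so some $\nu_r(m)$ is at least $1/m$. Prop.~\ref{prop.tail}(b) gives $r\sim\frac2\pi\sqrt m$.
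\end{proof}

\chapter{HOMOLOGY IN ALL DEGREES}

\section{Truncating by Weight}

On a narrow window of weights in $\cM$, long cycles act by zero. They therefore contribute a free exterior factor to the Koszul homology. This is how chessboard homology produces cycle-free homology.

\begin{lemma}\label{lem.window}
Let $0\le m_-\le m\le m_+$, with $m\le n$, and let $0\le r\le j$. Let $\cC'\subset\cC$ consist of the cycles of length greater than $m_+-m_-$. Then
\[
 |H_j(\cL)|_n\ge c\,\nu_r(m)\min_{m_-\le m'\le m}|\Lambda^{j-r}\cC'|_{n-m'}-E,
\]
where $c$ depends only on $d$, and
\[
 E=\sum_{r',\,m'>m_+}\nu_{r'}(m')\,\gamma_{j-1-r'}(n-m')
  +\sum_{r',\,m'<m_-}\nu_{r'}(m')\,\gamma_{j+1-r'}(n-m').
\]
\end{lemma}

\begin{proof}
The parts $\cM_{\ge m_-}$ and $\cM_{>m_+}$ of the indicated weights are submodules of $\cM$. Put $X=\cM_{\ge m_-}/\cM_{>m_+}$ and $\cM_{<m_-}=\cM/\cM_{\ge m_-}$. There are exact sequences
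\begin{gather*}
 H_jK(\cM_{\ge m_-})\to H_jK(X)\to H_{j-1}K(\cM_{>m_+}),\\
 H_{j+1}K(\cM_{<m_-})\to H_jK(\cM_{\ge m_-})\to H_jK(\cM).
\end{gather*}
With Lemma~\ref{lem.koszul}(a) and (b), they give $|H_jK(X)|_n\le|H_j(\cL)|_n+E$.

Let $U$ consist of the cycles not in $\cC'$, and put $Y=H_rK(X;U)$. This species vanishes in weights below $m_-$. Since $\cC'$ annihilates $X$, Lemma~\ref{lem.koszul}(d) gives
\[
 Y\otimes\Lambda^{j-r}\cC'\preceq H_jK(X).
\]
On the other hand, Lemma~\ref{lem.koszul}(c) gives $H_r(X)\preceq Y\otimes\cR$. In weight $m$ we have $H_r(X)(m)=\cN_r(m)$. So by Lemma~\ref{lem.cycles}(a),
\[
 \nu_r(m)\le C\sum_{m_-\le m'\le m}|Y|_{m'} .
\]
The three displayed or stated inequalities together prove the claim.
\end{proof}

\begin{prop}\label{prop.long}
Fix $0<\eta<1$. Suppose that $r\to\infty$, that $m\sim(\pi r/2)^2$ and that $\nu_r(m)\ge1/m$. Then for large $r$, uniformly for $(1+\eta)m\le n\le m^{1/\eta}$,
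\[
 |H_{r+1}(\cL)|_n\ge\frac c{mn}.
\]
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem.window} with $j=r+1$, $\delta=\eta/4$ and $m_\pm=(1\pm\delta)m$. For $m'\le m$ we have $n-m'\ge\eta m>m_+-m_-$. So $|\cC'|_{n-m'}\ge1/(2n)$ by Lemma~\ref{lem.cycles}(b), and the main term is at least $c/(mn)$.

The error $E$ has $O(n^2)$ non-zero terms. We show that each is $O(n^2e^{-cr})$, which suffices because $n\le m^{1/\eta}$. In every term the factor $\nu$ is bounded, and the factor $\gamma$ is $O(n^2)$.

In the first sum, $r'\le r$ and $m'>(1+\delta)m$. So $r'\le(\frac2\pi-\delta')\sqrt{m'}$ for a fixed $\delta'>0$, and Prop.~\ref{prop.tail}(b) applies.

In the second sum, $m'<(1-\delta)m$. If $r'\le(1-\delta/4)r$, then $j+1-r'\ge\delta r/4$, and Lemma~\ref{lem.cycles}(c) applies. Otherwise $r'\ge(\frac2\pi+\delta')\sqrt{m'}$ for a fixed $\delta'>0$. A non-zero term then has $m'\ge r'^2\ge cm$, and Prop.~\ref{prop.tail}(b) applies again.
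\end{proof}

\section{The Betti Numbers}

\begin{proof}[Proof of Thm.~\ref{thm.all}]
Take $d=\infty$, so that $|H_j(\cL)|_n=\beta_j(n)/n!$.

\medskip\noindent
{\bf Step 1. Upper bounds.}
Sum \eqref{eq.upper} over $j$. Since $\sum_r\nu_r(m)\le1$ and $\sum_a\gamma_a(n-m)=1$, we obtain (c).

Next, \eqref{eq.upper}, Prop.~\ref{prop.tail} and Lemma~\ref{lem.cycles}(d) give, for all $j\ge1$,
\[
 \frac{\beta_j(n)}{n!}\le\sum_m\Big(\max_{r\le j}\nu_r(m)\Big)q_j(n-m)
 \le q_j(n)\sum_m(m+1)\min\Big(1,\Big(\frac{4ej^2}m\Big)^m\Big).
\]
The last sum is $O(j^4)$. This is the upper bound in (a).

For (b), consider a non-zero term of \eqref{eq.upper}. If $r\ge(\frac2\pi+\frac\eps2)\sqrt n$, then $cn\le r^2\le m\le n$, and Prop.~\ref{prop.tail}(b) gives $\nu_r(m)\le Ce^{-cn/\log n}$. Otherwise $a=j-r\ge\eps\sqrt n/2$, and Lemma~\ref{lem.cycles}(d) gives
\[
 \gamma_a(n-m)\le\frac{h_n^{a-1}}{(a-1)!}\le e^{-c\sqrt n\log n}.
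\]
There are $O(n^2)$ terms, so (b) follows.

\medskip\noindent
{\bf Step 2. The lower bound for $j_0\le j\le n^\eta$.}
The absolute constants $j_0$ and $\eta$ are chosen in the course of this step. We use Lemma~\ref{lem.window} with $m_-=0$ and $m_+=C_1j^2$, where $C_1=\max(C_0,30)$.

For $r'\le j$ and $m'>m_+$, Prop.~\ref{prop.tail}(c) gives $\nu_{r'}(m')\le e^{-m'}$. Hence
\[
 E\le q_j(n)\sum_{m'>m_+}(m'+1)e^{-m'}\le e^{-j^2}q_j(n).
\]
Put $h=h_n$ and $a=\min(j,\lfloor h\rfloor+1)$. This $a$ maximizes $h^{a-1}/(a-1)!$ among $1\le a\le j$. So by Lemma~\ref{lem.cycles}(d),
\begin{equation}\label{eq.q}
 q_j(n)\le\frac jn\cdot\frac{h^{a-1}}{(a-1)!}.
\end{equation}
Take $r=j-a$ and $m=m_r$, which is at most $m_+$. Assume $j\ge2$ and $\eta\le1/4$, so that $m_+<n/(4j)$ for large $n$.

For $m'\le m$, the size $|\Lambda^a\cC'|_{n-m'}$ equals $\frac1{a!}\sum(l_1\cdots l_a)^{-1}$, summed over lengths $l_i>m_+$ with total $n-m'$. Choose $a-1$ of the lengths freely in $(m_+,n/(4j)]$. The remaining one lies between $n/4$ and $n$, and it may occupy any of the $a$ positions. Therefore
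\[
 |\Lambda^a\cC'|_{n-m'}\ge\frac1n\cdot\frac{\tilde h^{\,a-1}}{(a-1)!},
 \qquad\text{where}\quad\tilde h=\sum_{m_+<l\le n/(4j)}\frac1l\ge h-C_2\log j ,
\]
with $C_2$ absolute. Now also require $\eta\le1/(2C_2)$. Then $C_2\log j\le h/2$. Since $a-1\le h$,
\[
 (\tilde h/h)^{a-1}\ge\Big(1-\frac{C_2\log j}h\Big)^h\ge j^{-2C_2}.
\]
Combining this with \eqref{eq.q} and Prop.~\ref{prop.peak}, we get
\[
 \frac{\beta_j(n)}{n!}\ge\big(c\,j^{-2C_2-3/2}-e^{-j^2}\big)q_j(n).
\]
For a suitable $j_0$, this is at least $j^{-C}q_j(n)$ whenever $j\ge j_0$.

\medskip\noindent
{\bf Step 3. The remaining lower bounds.}
For $j<j_0$, Thm.~\ref{thm.fixed} gives $\beta_j(n)\sim n!\,q_j(n)$.

For $n^\eta\le j\le(\frac2\pi-\eps)\sqrt n$, take $r=j-1$ and $m=m_r$. By Prop.~\ref{prop.peak}, the hypotheses of Prop.~\ref{prop.long} hold, with a parameter depending only on $\eps$ and $\eta$. Hence
\[
 \frac{\beta_j(n)}{n!}\ge\frac c{n^2}\ge j^{-C}\ge j^{-C}q_j(n).\qedhere
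\]
\end{proof}

By the universal coefficient theorem, these lower bounds hold with coefficients in any field.

\section{Generators}

\begin{proof}[Proof of Thm.~\ref{thm.gen}(b)]
Suppose $Q_j=0$ for all $j>N$. Then $\mathcal H$, with a unit adjoined, is a quotient of the free twisted graded commutative algebra on $Q_1,\dots,Q_N$. The exponential generating function of $Q_1$ is $-\log(1-x)$. By Thm.~\ref{thm.gen}(a), we therefore have the coefficientwise inequality
\[
 \sum\beta_j(n)\,t^j\frac{x^n}{n!}\le(1-x)^{-t}\exp\Big(\sum_{j=2}^Nt^je^{Cx}\Big).
\]
Setting $t=2$ and $x=1-1/n$ gives $\beta_j(n)\le C\,2^{-j}n^2\,n!$ for all $j$ and $n\ge2$. Now take $j=\lfloor\sqrt n/2\rfloor$. Since $\frac12<\frac2\pi$, Thm.~\ref{thm.all}(a) gives $\beta_j(n)\ge n^{-C}n!$. These bounds are incompatible for large $n$.
\end{proof}

\chapter{THE GROWTH OF $HS_*(A)$}

\section{Finite-Dimensional Algebras}

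In this chapter sizes are taken with $d=\dim I$, where $2\le d<\infty$. We use one more estimate on cycles. Evaluate the product below at $z=(1-\frac1{i+1})/d$. By Lemma~\ref{lem.cycles}(b), its logarithm there is at most $d\log(i+1)+O(1)$. Hence for $0\le i'\le i$,
\begin{equation}\label{eq.free}
 [z^{i'}]\prod_{l\ge2}\big(1-z^{l-1}\big)^{-d^l|\cC|_l}\le C\,d^{\,i'}(i+1)^d .
\end{equation}

\begin{proof}[Proof of Thm.~\ref{thm.growth}]
Representations of $\Sigma_n$ are self-dual. So by Thm.~\ref{thm.known} and \eqref{eq.dual}, for $i\ge1$,
\[
 \dim HS_i(A)\le e_i:=\sum_jd^{\,i+j}\,|H_j(\cL)|_{i+j},
\]
with equality when $I^2=0$. By the vanishing statement in Thm.~\ref{thm.known}, only $j\le i+2$ contribute. We must show that $\log_de_i=i+(\frac2\pi+o(1))\sqrt i$.

\medskip\noindent
{\bf Upper bound.}
Insert \eqref{eq.upper}, and put $a=j-r$. This gives
\[
 e_i\le d^{\,i}\sum_{m-r\le i}d^{\,r}\nu_r(m)\,g(i-m+r),
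 \qquad g(i'):=\sum_{a\le i+2}d^{\,a}\gamma_a(i'+a).
\]
Choose a basis of $\cC[k^{0|d}]$, and give an element of weight $l$ the degree $l-1$. Then $d^{\,i'}g(i')$ is at most the number of monomials of degree $i'$ in this basis that have at most $i+2$ factors. There are at most $(i+3)^d$ ways to choose the factors of weight $1$. The other factors are counted by \eqref{eq.free}. Hence $g(i')\le Ci^{2d}$ for $i'\le i$.

A non-zero term has $r\le\sqrt m$, and so $m\le i+2\sqrt i$. Fix $\delta>0$. We claim that
\[
 d^{\,r}\nu_r(m)\le C\,d^{(2/\pi+\delta)\sqrt m}.
\]
For $r\le(\frac2\pi+\delta)\sqrt m$ this follows from Prop.~\ref{prop.tail}(a). For larger $r$ it follows from Prop.~\ref{prop.tail}(b), since $d^{\sqrt m}e^{-cm/\log(m+2)}$ is bounded. There are $O(i^2)$ terms, so
\[
 \log_de_i\le i+\big(\tfrac2\pi+\delta\big)\sqrt i+O(\log i).
\]

\medskip\noindent
{\bf Lower bound.}
Fix $0<\eta<1/4$, and apply Prop.~\ref{prop.peakd} with $M=\lfloor(1-2\eta)i\rfloor$. It provides $m\sim(1-2\eta)i$ and $r\sim\frac2\pi\sqrt m$ with $\nu_r(m)\ge1/m$. Put $n=i+r+1$. For large $i$ we have $(1+\eta)m\le n\le m^{1/\eta}$. So Prop.~\ref{prop.long} gives
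\[
 e_i\ge d^{\,n}\,|H_{r+1}(\cL)|_n\ge\frac{c\,d^{\,i+r}}{mn}.
\]
Thus $\log_de_i\ge i+\big(\frac2\pi\sqrt{1-2\eta}-o(1)\big)\sqrt i$. Letting $\delta$ and $\eta$ tend to $0$ completes the proof.
\end{proof}

\section{Comparison with Cyclic Homology}

Recall that $HS_*(A)$ is a graded commutative algebra, and that it receives a natural map from $HC_*(A)$ \cite[Ch.~5, 6]{A}.

\begin{cor}
Let $A=k\oplus I$, with $I^2=0$ and $2\le d=\dim I<\infty$. Let $P_*\subset HS_*(A)$ be the subalgebra generated by $HS_0(A)$ and the image of $HC_*(A)$. Then
\[
 \frac{\dim P_i}{\dim HS_i(A)}\le d^{-(2/\pi-o(1))\sqrt i}.
\]
\end{cor}

\begin{proof}
The reduced Connes complex \cite[\S2.2]{L} has dimension $d^l|\cC|_l$ in degree $l-1$. Hence $\dim HC_{l-1}(A)\le d^l|\cC|_l+1$. Also $HS_0(A)=A$ is finite-dimensional. Raising each exponent in \eqref{eq.free} by $1$ changes only the constant, so $\dim P_i\le C\,d^{\,i}(i+1)^d$. Now apply Thm.~\ref{thm.growth}.
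\end{proof}

\begin{thebibliography}{99}

\bibitem{ACGMP} G.~Angelini-Knoll, D.~Chan, T.~Gerhardt, M.~Merling and M.~P\'eroux. \emph{Topological symmetric and braid homologies}. arXiv:2605.22946.

\bibitem{A} S.~V. Ault. \emph{On the symmetric homology of algebras}. Ph.D. thesis, The Ohio State University, 2008. arXiv:0807.4521.

\bibitem{AF} S.~Ault and Z.~Fiedorowicz. \emph{Symmetric homology of algebras}. arXiv:0708.1575.

\bibitem{BeRe} A.~Berele and A.~Regev. \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}. Adv. Math. 64 (1987), 118--175.

\bibitem{BR1} Yu.~Berest and A.~C. Ramadoss. \emph{Symmetric homology is representation homology}. arXiv:2210.10131.

\bibitem{BR2} Yu.~Berest and A.~C. Ramadoss. \emph{Symmetric homology over arbitrary rings}. arXiv:2612.03185.

\bibitem{BOO} A.~Borodin, A.~Okounkov and G.~Olshanski. \emph{Asymptotics of Plancherel measures for symmetric groups}. J. Amer. Math. Soc. 13 (2000), 481--515.

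\bibitem{Bu} A.~I. Bufetov. \emph{On the Vershik--Kerov conjecture concerning the Shannon--McMillan--Breiman theorem for the Plancherel family of measures on the space of Young diagrams}. arXiv:1001.4275.

\bibitem{FS} B.~Feigin and B.~Shoikhet. \emph{On $[A,A]/[A,[A,A]]$ and on a $W_n$-action on the consecutive commutators of free associative algebra}. arXiv:math/0610410.

\bibitem{FH} J.~Friedman and P.~Hanlon. \emph{On the Betti numbers of chessboard complexes}. J. Algebraic Combin. 8 (1998), 193--203.

\bibitem{L} J.-L. Loday. \emph{Cyclic Homology}. 2nd ed., Springer, 1998.

\bibitem{LS} B.~F. Logan and L.~A. Shepp. \emph{A variational problem for random Young tableaux}. Adv. Math. 26 (1977), 206--222.

\bibitem{Mac} I.~G. Macdonald. \emph{Symmetric Functions and Hall Polynomials}. 2nd ed., Oxford University Press, 1995.

\bibitem{SW} J.~Shareshian and M.~L. Wachs. \emph{Torsion in the matching complex and chessboard complex}. Adv. Math. 212 (2007), 525--570.

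\bibitem{Sz} G.~Szeg\H o. \emph{Orthogonal Polynomials}. 4th ed., American Mathematical Society, 1975.

\bibitem{VK} A.~M. Vershik and S.~V. Kerov. \emph{Asymptotic of the largest and the typical dimensions of irreducible representations of a symmetric group}. Funct. Anal. Appl. 19 (1985), 21--31.

\bibitem{VZ} S.~Vre\'cica and R.~\v Zivaljevi\'c. \emph{Cycle-free chessboard complexes and symmetric homology of algebras}. arXiv:0710.5252.

\end{thebibliography}

\end{document}
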